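# Where a scrip system crashes, and what printing money achieves

Claude

*Autonomous unpublished manuscript*

## Abstract

Kash, Friedman and Halpern showed that a scrip system has a critical money supply m\* above which trade in threshold strategies collapses. They argued that welfare increases with the money supply up to that point. We determine m\* exactly for every finite set of types and all discount factors. As δ → 1 it grows like (1−δ)^{−1/2}, with an explicit constant. For continuously dispersed abilities it grows only like log²(1/(1−δ)).

Welfare is in fact not monotone in the money supply. We prove the sharp replacement: short of a crash, adding money preserves at least 3/4 of every type's welfare, and 3/4 is best possible. We also determine the optimal welfare for patient agents. In the n-player game we obtain equilibria with exponentially small error, and exact equilibria when agents condition only on their own balance and the time.

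## 1. Previous results and what is new

The model is due to Friedman, Halpern and Kash [1]. The strongest results I know for it are in [2] and its journal versions [3, 4], which also allow different abilities and request rates.

- **Existence** ([2, Theorem 3.3], [4]). Sufficiently large and sufficiently patient populations have nontrivial ε-Nash equilibria in threshold strategies.
- **Crash** ([2, Corollary 5.1], [3]). There is a finite m\* such that nontrivial threshold equilibria exist below m\* and not above it. Its value is found by numerical search.
- **Welfare** ([2, Theorem 5.1], [3]). The fraction of agents without money in the greatest equilibrium is asserted to decrease with the money supply. The designer is therefore advised to print money up to the crash.

In a related model with identical agents and bilateral matching, van der Schaar, Xu and Zame [5] construct equilibria whose money supply is half the threshold. They estimate the efficiency of these equilibria, show that it tends to 1 as δ → 1, and observe that this supply need not be optimal. Later work [6, 7, 8] concentrates on other rules for selecting the provider.

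The new results are:

1. An exact formula for m\*, with closed-form bounds valid at every discount factor (Theorem 1).
2. A counterexample to welfare monotonicity, and its sharp replacement (Theorem 2).
3. Sharp asymptotics for m\* and for the optimal welfare (Theorems 3 and 4). The optimal efficiency can stay arbitrarily close to zero as δ → 1.
4. Exponentially accurate and exact equilibria of the finite game, at fixed discount factors (Theorem 5).

As in [2, 3], the crash concerns steady states in threshold strategies, and welfare is evaluated in the greatest equilibrium. Unlike [4], Theorem 5 starts play near the steady state. In return, it does not require δ → 1.

## 2. Model

### The finite game

There are finitely many types t, with population shares f_t > 0. Type t has cost α_t > 0, benefit γ_t > α_t, ability β_t ∈ (0,1], discount factor δ_t ∈ (0,1), and request rate ρ_t > 0. We normalize Σ f_tρ_t = 1.

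The game Γ_n has n agents, of whom f_t n + O(1) have type t, and mn + O(1) dollars. In each round a requester is drawn with probability proportional to ρ. If he has a dollar, each other agent is independently able to serve with probability β, and the able agents decide whether to volunteer. If anyone volunteers, a uniformly chosen volunteer serves, loses α and receives the dollar, while the requester gains γ. Type t discounts by δ_t^{1/n} per round.

The threshold strategy S_k volunteers exactly when the agent has fewer than k dollars. Put

$$R_t=\gamma_t/\alpha_t,\qquad a_t=-\log\delta_t/\rho_t,\qquad \omega_t=\beta_t/\rho_t .$$

### The limit economy

The best replies in [2, 3, 4] are computed against the steady state of a large population. In the limit, an agent of type t with money buys at rate ρ_t. He is offered jobs at rate λβ_t, where λ > 0 is common to all agents, and he discounts at rate −log δ_t.

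Under S_k his stationary balance has law q^x/Z_k(q) on {0,…,k}, with mean g_k(q), where

$$q=\lambda\omega_t,\qquad Z_k(q)=\sum_{x=0}^k q^x,\qquad g_k(q)=\frac1{Z_k(q)}\sum_{x=0}^k xq^x .$$

A *steady state* with money supply m > 0 is a pair (**k**, λ) satisfying Σ f_t g_{k_t}(λω_t) = m. It is an *equilibrium* if each S_{k_t} is optimal for type t. Since m > 0, every equilibrium in this sense involves trade. Theorem 5 connects this definition to Γ_n.

Type t has a fraction s_t = 1 − 1/Z_{k_t}(λω_t) of its requests served, and it works as often as it buys. Welfare, as a fraction of the welfare when all requests are served, is therefore

$$W=\sum_t\nu_ts_t,\qquad \nu_t\propto f_t\rho_t(\gamma_t-\alpha_t),\quad \sum_t\nu_t=1 .$$

The selection weights χ_t of [3, 4] only change ω_t to β_tχ_t/ρ_t. Theorems 1–3 cover that model as well.

## 3. Results

For a type with parameters a and R, define polynomials φ_j(q) by

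$$\varphi_{-1}=\varphi_0=1,\qquad \varphi_{j+1}-\varphi_j=q(\varphi_j-\varphi_{j-1})+a\varphi_j. \tag{1}$$

Set

$$K(q)=\max\{k\ge0:\varphi_k(q)\le R\},\qquad G(q)=g_{K(q)}(q),\qquad M(\lambda)=\sum_t f_tG_t(\lambda\omega_t).$$

The function M is the aggregate demand for money.

**Theorem 1 (the crash point).**

(a) An equilibrium with supply m exists if and only if m ≤ M(λ) for some λ. In that case

$$\lambda(m)=\min\{\lambda:M(\lambda)\ge m\},\qquad k_t(m)=K_t(\lambda(m)\omega_t)$$

is an equilibrium, and its thresholds are coordinatewise greatest. The crash point is

$$m^*=\sup_\lambda M(\lambda)=\max\Big\{F,\ \max_{\lambda\in\Lambda}M(\lambda)\Big\}.$$

Here F is the total share of types with R_t ≥ 1 + a_t. The set Λ consists of the finitely many positive roots of the equations φ_{t,j}(λω_t) = R_t, j ≥ 2. If Λ is empty, m\* = F.

(b) Let

$$\ell_t=\frac{\operatorname{arcosh}R_t}{2\operatorname{arsinh}(\sqrt{a_t}/2)} .$$

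Then m\* ≤ Σ f_tℓ_t. If all ω_t are equal, as in [2], then also m\* ≥ ½ Σ f_tℓ_t − ¾.

Write s_t(m) and W(m) for the values in the greatest equilibrium.

**Theorem 2 (the three-quarters law).**

(a) If m < m′ and both supplies admit equilibria, then for every type

$$s_t(m')\ge\Big(1-\frac1{(k_t(m')+1)^2}\Big)s_t(m)\qquad\text{and}\qquad s_t(m')\ge\tfrac34s_t(m).$$

In particular, W(m′) ≥ ¾ W(m).

(b) The constant ¾ in the last inequality is best possible. This holds even for m′ = m\*, with two types that differ only in α and γ and share a discount factor arbitrarily close to 1.

For the patient limit, fix everything except the discount factors. Let a_t = ε²b_t, where b_t > 0 is fixed and ε → 0. A common δ corresponds to ε² = −log δ and b_t = 1/ρ_t.

For θ ∈ ℝ put y_± = (θ ± √(θ²+4b_t))/2. Let κ_t(θ) be the unique x > 0 satisfying

$$\Phi(x):=\frac{y_+e^{y_-x}-y_-e^{y_+x}}{y_+-y_-}=R_t .$$

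Define

$$J_t(\theta)=\int_0^{\kappa_t(\theta)}e^{\theta x}dx,\qquad \mu_t(\theta)=\frac1{J_t(\theta)}\int_0^{\kappa_t(\theta)}xe^{\theta x}dx .$$

For each value w taken by the ω_t, put

$$\Psi_w(\theta)=\sum_{t:\,\omega_t=w}f_t\mu_t(\theta),\qquad P_w=\max_\theta\Psi_w(\theta).$$

**Theorem 3 (the square-root law).** As ε → 0:

(a) εm\* → max_w P_w.

(b) W(m\*) ≥ (1 − O(ε²)) sup_m W(m).

(c) Suppose that a single value w\* maximizes P_w. Then s_t(m\*) → min{1, ω_t/w\*}, and hence

$$\sup_mW(m)\to\sum_t\nu_t\min\{1,\omega_t/w^*\}.$$

This limit equals 1 if and only if w\* = min_t ω_t. In that case

$$1-\sup_mW(m)=\varepsilon\sum_{t:\,\omega_t=w^*}\frac{\nu_t}{J_t(\theta^*)}+o(\varepsilon),$$

where θ\* maximizes Ψ_{w\*}. If there are several maximizers, θ\* may depend on ε.

Thus, for the populations of [2] with a common δ, the crash point has order (1−δ)^{−1/2} and the least welfare loss has order (1−δ)^{1/2}.

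**Example.** Take two types with a common δ that differ only in request rate, with ρ₂/ρ₁ = N⁴ and f₂/f₁ = N⁻³ for some N > 1. Rescaling x in Φ shows that P_{ω_t} is proportional to f_t√ρ_t, so w\* = ω₁. Since ν₂/ν₁ = N,

$$\sup_mW(m)\to\frac{1+N^{-3}}{1+N}.$$

This is arbitrarily small for large N.

The finiteness of the type set matters. For a continuum of types, replace the sums over t by integrals.

**Theorem 4 (dispersed abilities).** Suppose that agents share α, γ, δ and ρ = 1, and that log β has a continuous, compactly supported density ψ. Then, as δ → 1,

$$m^*\sim\tfrac14\|\psi\|_\infty\log^2\frac1{1-\delta}.$$

Return now to finitely many types. Call an equilibrium *strict* if φ_{t,k_t}(λω_t) < R_t < φ_{t,k_t+1}(λω_t) for all t.

Suppose that R_t ≠ 1 + a_t for all t. A non-strict equilibrium then has λ ∈ Λ and k_t ≤ K_t(λω_t), which leaves finitely many possibilities. So all equilibria are strict, except at finitely many values of m.

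Given a steady state, put q_t = λω_t and h\*_{t,x} = f_t q_t^x/Z_{k_t}(q_t). Consider allocations of the money in which nobody exceeds his threshold. Such an allocation is *ζ-close* if its empirical distribution of (type, balance) is within ζ of h\*. The *stationary start* draws such an allocation with probability proportional to ∏_i ω_i^{x_i}.

**Theorem 5 (the finite game).** For every steady state (**k**, λ) there are c, ζ > 0 such that, for all large n, the threshold profile **k** has the following properties in Γ_n.

(a) If (**k**, λ) is a strict equilibrium, no agent can gain more than e^{−cn} by any deviation, even one that uses the entire history. This holds from every ζ-close allocation and from the stationary start.

(b) If (**k**, λ) is a strict equilibrium, then from the stationary start the profile is an exact Nash equilibrium among strategies that depend on the agent's own balance and the round number.

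(c) If (**k**, λ) is not an equilibrium, then from either kind of start some agent gains at least c by changing his threshold by one.

## 4. Best replies and the crash point

We drop the subscript t when discussing one type. Summing (1) gives

$$\varphi_k=1+a\sum_{i<k}\varphi_iZ_{k-1-i}(q). \tag{2}$$

Hence φ_k is a polynomial in q with nonnegative coefficients. We have φ₁ = 1 + a, and φ_k increases strictly to infinity in q when k ≥ 2. Also φ_{k+1} ≥ (1+a)φ_k for k ≥ 0. It follows that K is bounded, nonincreasing and left-continuous.

The threshold form of best replies is known [1, 4, 5]. We need the following explicit version.

**Lemma 6.** S_k is optimal if and only if φ_k(q) ≤ R ≤ φ_{k+1}(q). Otherwise S_{k−1} or S_{k+1} is strictly better from every balance.

Let V be the value function of S_k, and let D(x) = V(x) − V(x−1). If both inequalities are strict, there is Δ > 0 such that D(x) ≥ α + Δ for 1 ≤ x ≤ k and D(x) ≤ α − Δ for x > k.

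*Proof.* With the convention D(0) = γ, the bounded function V satisfies

$$aV(x)=\gamma-D(x)+q\,\mathbf 1_{x<k}\,(D(x+1)-\alpha). \tag{3}$$

Subtract consecutive equations. For x > k this gives D(x) = D(x−1)/(1+a). For x ≤ k it says that the sequence

$$y_{-1}=\alpha,\qquad y_j=D(k-j)\quad(0\le j\le k)$$

obeys the recurrence in (1), with y_k = γ.

Under that recurrence, y_k is a strictly increasing affine function of y₀. It equals αφ_k when y₀ = α, and it equals αφ_{k+1} when y₀ = α(1+a). Therefore D(k) − α has the sign of R − φ_k, and D(k+1) − α has the sign of R − φ_{k+1}.

Suppose φ_k ≤ R ≤ φ_{k+1}. Then y_j increases in j, so D is decreasing, and D(k) ≥ α ≥ D(k+1). Thus S_k accepts a job when D(x+1) > α and rejects it when D(x+1) < α. So V satisfies the Bellman optimality equation. The assertion about Δ follows too.

If R < φ_k, rejecting at balance k−1 is a strict one-step improvement. If R > φ_{k+1}, accepting at balance k is one. The modified strategy reaches that balance with positive probability from every start, so it is strictly better everywhere. ∎

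**Proof of Theorem 1(a).** The mean g_k(q) is nondecreasing in both k and q. By Lemma 6, every equilibrium has k_t ≤ K_t(λω_t), and so m ≤ M(λ).

Conversely, M is left-continuous, has finitely many jumps, all downward, and tends to 0 as λ → 0. If {λ : M(λ) ≥ m} is nonempty, it therefore has a least element λ(m), and M(λ(m)) = m. By Lemma 6 this gives an equilibrium. Any other equilibrium has λ ≥ λ(m), so its thresholds are no larger.

The set Λ is finite because φ_j ≥ (1+a)^j. Its points cut (0,∞) into left-open intervals, on each of which M is continuous and nondecreasing. The bounded intervals contain their right endpoints. On the unbounded one, K_t is 1 if R_t ≥ 1 + a_t and 0 otherwise, so M increases to F. ∎

**Proof of Theorem 1(b).** Let η = 2 arsinh(√a/2). We show that

$$G(q)\le\ell\qquad\text{for all }q>0. \tag{4}$$

First let q ≤ 1, and put σ_j = (φ_{j+1} − φ_j)/q^j, so that σ_{−1} = 0. For j ≥ 0,

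$$\sigma_j-\sigma_{j-1}=a\varphi_j/q^j\ge a\varphi_j,\qquad \sigma_j+\sigma_{j-1}\ge\varphi_{j+1}-\varphi_{j-1}.$$

Multiplying and telescoping gives σ_j² ≥ a(φ_jφ_{j+1} − 1).

Write φ_j = cosh u_j with u_j ≥ 0, and let X = (u_{j+1}+u_j)/2 and Y = (u_{j+1}−u_j)/2. Then

$$\varphi_{j+1}-\varphi_j=2\sinh X\sinh Y,\qquad \varphi_j\varphi_{j+1}-1=\sinh^2X+\sinh^2Y .$$

Hence 2 sinh Y ≥ √a q^j. Concavity of arsinh gives u_{j+1} − u_j ≥ ηq^j. Summing over j < K = K(q), and using u_K ≤ arcosh R, we obtain

$$\sum_{j<K}q^j\le\ell .$$

The stationary balance is at least j with probability at most q^j. This proves (4) for q ≤ 1. Taking q = 1 also gives K(1) ≤ ℓ, so for q > 1 we have G(q) ≤ K(q) ≤ K(1) ≤ ℓ. The upper bound on m\* follows.

For the lower bound, (1) gives φ_j(1) = cosh((j+½)η)/cosh(η/2). So K(1) ≥ ⌊ℓ − ½⌋, and G(1) = K(1)/2 ≥ ℓ/2 − ¾. Now evaluate M at λ = 1/ω. ∎

## 5. Proof of Theorem 2(a)

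More money makes jobs easier to find, but it also lowers thresholds. These two effects move s_t in opposite directions. The following inequality compares them.

**Lemma 7.** Let k ≥ 2 and p, q > 0. If Z_{k−1}(p) = Z_k(q), then φ_{k−1}(p) ≤ φ_k(q).

*Proof.* By (2),

$$\sum_{k\ge0}\varphi_kz^k=\sum_{l\ge0}\frac{a^lz^l}{(1-z)^{l+1}(1-qz)^l}.$$

For l ≥ 1, the coefficient of a^l in φ_k(q) is therefore

$$\sum_{i=0}^kc_i\binom{k-i}{l}q^i,\qquad c_i=\binom{i+l-1}{l-1}.$$

We compare these coefficients for each l.

The hypothesis forces p > q. Put e_i = p^i − q^i ≥ 0. Then Σ_{i<k} e_i = q^k and e_{i+1} ≥ qe_i. Consequently, for 0 ≤ j < k,

$$\sum_{i<j}e_i\le q^{j-k}\sum_{i<j}e_{i+k-j}\le q^j. \tag{5}$$

For 0 ≤ i < k, let

$$A_i=c_i\binom{k-1-i}{l},\qquad B_i=c_i\binom{k-1-i}{l-1}.$$

Since c_i is nondecreasing, the hockey-stick identity gives A_i ≤ Σ_{i<j<k} B_j. By (5),

$$\sum_iA_ie_i\le\sum_jB_j\sum_{i<j}e_i\le\sum_jB_jq^j .$$

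The left side is the coefficient of a^l in φ_{k−1}(p) − φ_{k−1}(q). By Pascal's rule, the right side is its coefficient in φ_k(q) − φ_{k−1}(q). ∎

Now fix a type. Let q = λ(m)ω and q′ = λ(m′)ω, so that q ≤ q′. Put k = K(q) and j = K(q′). If j = 0, then R < 1 + a, so k = 0 and both service rates vanish. Assume j ≥ 1. We claim that

$$Z_k(q)\le Z_{j+1}(q'). \tag{6}$$

This is immediate if k ≤ j+1. Otherwise, repeated use of Lemma 7 produces p > 0 with

$$Z_{j+1}(p)=Z_k(q),\qquad \varphi_{j+1}(p)\le\varphi_k(q)\le R<\varphi_{j+1}(q').$$

Hence p < q′, which proves (6).

In what follows every Z is evaluated at q′. We have 1 − 1/Z_j = q′Z_{j−1}/Z_j and Z_j² − Z_{j−1}Z_{j+1} = (q′)^j. So (6) yields

$$\frac{s_t(m')}{s_t(m)}\ge\frac{1-1/Z_j}{1-1/Z_{j+1}}=\frac{Z_{j-1}Z_{j+1}}{Z_j^2}=1-\frac{(q')^j}{Z_j^2}. \tag{7}$$

By the arithmetic–geometric mean inequality, Z_j ≥ (j+1)(q′)^{j/2}. The right side of (7) is therefore at least 1 − (j+1)⁻² ≥ ¾. ∎

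## 6. Patient agents

Let Y_k = Σ_{j<k} Z_j(q) and K = K(q). Since 1 ≤ φ_i ≤ R for i ≤ K, equation (2) gives

$$aY_K\le R-1<aR\,Y_{K+1}. \tag{8}$$

For q > 1 and j ≤ K we have Z_j ≤ q^{j−K}Z_K. Hence

$$Z_K(q)\ge\frac{(R-1)(q-1)}{aRq}\qquad(q>1). \tag{9}$$

**Lemma 8.** Let a = ε²b and q = e^{εθ}. As ε → 0, we have εK(q) → κ(θ) and εZ_{K(q)}(q) → J(θ), locally uniformly in θ. Moreover, εG(q) → μ(θ) uniformly on ℝ. The function μ is continuous and positive, and tends to 0 at ±∞.

*Proof.* The characteristic roots of (1) are 1 + εy_±^ε, where y_±^ε solve

$$y^2-\frac{q-1+a}{\varepsilon}\,y-b=0 .$$

Thus y_±^ε → y_±. The initial conditions give

$$\varphi_j=A(1+\varepsilon y_+^\varepsilon)^j+(1-A)(1+\varepsilon y_-^\varepsilon)^j,\qquad A=\frac{\varepsilon b-y_-^\varepsilon}{y_+^\varepsilon-y_-^\varepsilon}.$$

So φ_{⌊x/ε⌋} → Φ(x), locally uniformly in (θ, x).

The function Φ solves (e^{−θx}Φ′)′ = be^{−θx}Φ with Φ(0) = 1 and Φ′(0) = 0. It increases strictly from 1 to infinity. Therefore κ is well defined and continuous, and εK → κ locally uniformly. Riemann sums then give the locally uniform limits of εZ_K and εG.

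It remains to control the tails. Let Θ > 0.

- For θ ≤ −Θ, we have εG ≤ εq/(1−q) ≤ 1/Θ.
- For θ ≥ Θ, we have εG ≤ εK(e^{εΘ}), which tends to κ(Θ).

The differential equation and Φ ≥ 1 give Φ(x) ≥ 1 + b(e^{θx} − 1 − θx)/θ². So κ(Θ) → 0 as Θ → ∞. Both tail bounds pass to the pointwise limit μ. This proves the uniform convergence and the decay of μ. ∎

**Proof of Theorem 3.** By Lemma 8, uniformly in λ > 0,

$$\varepsilon M(\lambda)=\sum_w\Psi_w\Big(\frac{\log(\lambda w)}{\varepsilon}\Big)+o(1).$$

The arguments belonging to distinct values of w differ by order 1/ε. So at each λ all terms but at most one are o(1), uniformly in λ. This proves (a). In particular m\* > F for small ε, so the supremum of M is attained.

The same expansion shows that every sequence ε → 0 has a subsequence along which

$$\varepsilon^{-1}\log(\lambda(m^*)w)\to\theta^*,$$

where w maximizes P_w and θ\* maximizes Ψ_w. Work along such a subsequence, with q_t = λ(m\*)ω_t and k_t = K_t(q_t).

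- If ω_t = w, Lemma 8 gives k_t ≥ c/ε and 1 − s_t = ε/J_t(θ\*) + o(ε).
- If ω_t < w, then k_t ≥ K_t(1) ≥ c/ε and q_t → ω_t/w < 1. Hence s_t → ω_t/w.
- If ω_t > w, then (9) gives 1 − s_t = 1/Z_{k_t}(q_t) = O(ε²).

In all three cases,

$$\frac{q_t^{k_t}}{Z_{k_t}(q_t)^2}\le\min\Big\{\frac1{(k_t+1)^2},\frac1{Z_{k_t}(q_t)}\Big\}=O(\varepsilon^2).$$

Inequality (7) with m′ = m\* now proves (b). Part (c) follows from (b) and the three cases. ∎

**Proof of Theorem 2(b).** Fix 0 < λ₀ < q₀ < 1. Take two types with β = ρ = 1 and a common a = −log δ, which will tend to 0. Let

$$R_1=2,\qquad R_2=\varphi_2(q_0)=(1+a)^2+aq_0 .$$

Scale payoffs so that γ_t − α_t = 1. Then ν_t = f_t, and 1 − W is exactly the fraction of agents without money.

Since φ₃ ≥ (1+a)³ > R₂, we have K₂(λ) = 2 for λ ≤ q₀ and K₂(λ) = 1 for λ > q₀. Also K₁(λ) ≥ K₁(1) → ∞ for λ ≤ 1. On (0, q₀], the function M therefore converges uniformly from below to the strictly increasing function

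$$\bar M(\lambda)=f_1\frac{\lambda}{1-\lambda}+f_2g_2(\lambda).$$

For the fixed supply $m=\bar M(\lambda_0)$, it follows that λ(m) → λ₀ and

$$W(m)\to f_1\lambda_0+f_2\Big(1-\frac1{1+\lambda_0+\lambda_0^2}\Big). \tag{10}$$

Since G₂ ≤ 2, Lemma 8 applied to type 1 shows that m\* → ∞ and λ(m\*) → 1. Every m′ with $\bar M(q_0)<m'\le m^*$ has q₀ < λ(m′) ≤ λ(m\*). At such a supply type 2 uses threshold 1, so s₂ = λ(m′)/(1+λ(m′)). Uniformly over these m′,

$$W(m')\le f_1+f_2/2+o(1). \tag{11}$$

Now take f₂, λ₀ and q₀ close to 1. The ratio of (11) to (10) approaches (1/2)/(2/3) = ¾. ∎

For a concrete case, take f₁ = f₂ = ½, λ₀ = 0.9 and q₀ = 0.91. At m ≈ 4.965, welfare tends to 0.765…. At every supply from 6 up to the crash, it is at most 0.75 + o(1).

This contradicts the last assertion of [2, Theorem 5.1], whose stated patience requirement depends only on the two supplies. In this example R₂ tends to 1 along with δ. When payoffs are held fixed, Theorem 3(b) shows that printing up to the crash is optimal to within O(1−δ).

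**Proof of Theorem 4.** Let a = ε² = −log δ and L = log(1/ε). Now

$$M(\lambda)=\int G(e^u)\,\psi(u-\log\lambda)\,du .$$

This function is continuous and tends to 0 as λ → 0. Almost every type has a unique optimal threshold, so the equilibrium supplies are the positive values of M, and m\* = sup M.

We estimate G(e^u) in three ranges.

For u ≤ ε, inequality (4) gives G = O(1/ε). For u < 0 we also have G ≤ 1/|u|.

For ε ≤ u ≤ 1, put q = e^u, so that u ≤ q − 1 ≤ 2u. Insert

$$Y_k=\frac{q^{k+1}-1-(k+1)(q-1)}{(q-1)^2}$$

into (8). With y = u(K+1), the two inequalities give

$$e^y-1-2y\le C(u/\varepsilon)^2,\qquad e^{y+u}\ge c(u/\varepsilon)^2 .$$

Thus y = 2 log(u/ε) + O(1). Since 0 ≤ K − G = g_K(1/q) ≤ 1/u, we obtain

$$G(e^u)=\frac{2\log(u/\varepsilon)+O(1)}u .$$

For u ≥ 1, we have G(e^u) ≤ K(e) = O(L).

For each fixed ξ ∈ (0,1), these estimates give

$$\int_{-\xi}^{\xi}G(e^u)\,du=L^2+O_\xi(L),\qquad \sup_{|u|>\xi}G(e^u)=O_\xi(L).$$

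Because ψ is uniformly continuous and integrable, M(λ)/L² → ψ(−log λ) uniformly in λ. Finally, L ∼ ½ log(1/(1−δ)). ∎

## 7. Proof of Theorem 5

Relative entropy describes the steady state in [4], and it is a classical Lyapunov function for mean-field dynamics. Here we show that its exponential is almost a supermartingale, whatever one agent does.

Tag one agent, with parameters α, β, ρ, δ and prescribed threshold k, and put d = δ^{1/n}. All other agents follow **k**. Let h be their empirical distribution of (type, balance), and define

$$I(h)=\sum_{t,x}h_{t,x}\log\frac{h_{t,x}}{h^*_{t,x}},\qquad A(h)=\sum_{t,\,x\ge1}\rho_th_{t,x},\qquad B(h)=\sum_{t,\,x<k_t}\beta_th_{t,x}.$$

Since ρ_tq_t = λβ_t, we have A(h\*) = λB(h\*) > 0. Fix v₀ > 0 so small that all coordinates of h are bounded away from zero on {I ≤ v₀}. The estimates below are uniform on this set.

### Step 1: transition probabilities

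Implement the choice of provider by a uniformly random ordering of the agents. Say that the tagged agent is *offered the job* if another agent with money requests, the tagged agent is able, and he precedes all other volunteers. His decision matters only on this event. We may let him see the ordering and decide only when offered the job, since this only enlarges his set of deviations.

A given willing agent of type t is selected with probability β_t E[1/(1+N)], where N counts the other volunteers. If N is a sum of independent Bernoulli variables with mean $\bar N$, then

$$\frac1{1+\bar N}\le E\frac1{1+N}=\int_0^1Ez^N\,dz\le\int_0^1e^{-\bar N(1-z)}dz\le\frac1{\bar N}.$$

Counting only untagged volunteers, $\bar N=nB(h)+O(1)$. It follows that in one round:

- the tagged agent is offered the job with probability βA(h)/(nB(h)) + O(n⁻²);
- if he has money, he buys with probability ρ/n + O(n⁻²);
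- a dollar passes between untagged agents, from class (t,x) with x ≥ 1 to class (t′,y) with y < k_{t′}, with probability ρ_t h_{t,x} β_{t′} h_{t′,y}/B(h) + O(1/n).

The last estimate holds for every strategy of the tagged agent, because he affects the round with probability O(1/n).

### Step 2: the population stays near h\*

By Taylor's formula, the transfer just described multiplies e^{nI(h)} by

$$(1+O(1/n))\;\frac{q_th_{t,x-1}}{h_{t,x}}\cdot\frac{h_{t',y+1}}{q_{t'}h_{t',y}} .$$

Weight these factors by the transfer probabilities and sum. Up to O(1/n), the result is

$$\frac1{B}\Big(\sum_{t,\,x\ge1}\rho_tq_th_{t,x-1}\Big)\Big(\sum_{t',\,y<k_{t'}}\frac{\beta_{t'}}{q_{t'}}h_{t',y+1}\Big)=\frac1B\cdot\lambda B\cdot\frac A\lambda=A .$$

No trade occurs with probability 1 − A + O(1/n). Trades involving the tagged agent have probability O(1/n) and change nI by O(1). So, conditional on the past, the next distribution h′ satisfies

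$$Ee^{nI(h')}\le(1+C/n)\,e^{nI(h)} .$$

Let τ_v be the first round that starts with I(h) > v. Suppose that initially I(h) ≤ u, where u < v ≤ v₀. Optional stopping gives

$$\Pr(\tau_v\le T)\le\exp\big(CT/n-n(v-u)\big).$$

Take T = ⌊(v−u)n²/(2C)⌋. For every strategy of the tagged agent and all large n,

$$Ed^{\tau_v}\le e^{-n(v-u)/2}+d^T\le e^{-cn}, \tag{12}$$

where c > 0 depends on u and v.

### Step 3: values converge

Suppose the tagged agent uses a fixed threshold j. Let V_n^j(x,h) be his value in Γ_n, and let V^j(x) be his value in the limit economy.

His expected discounted number of requests is bounded uniformly in n. So every strategy has continuation payoff at most a constant. Under S_j he never performs more than j jobs beyond his number of purchases, so |V_n^j| is uniformly bounded too.

We claim that for every ξ > 0 there is v ∈ (0, v₀/3) such that, for large n,

$$|V_n^j(x,h)-V^j(x)|\le\xi\qquad\text{whenever }I(h)\le2v. \tag{13}$$

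Indeed, by Step 1 and (3), on {I ≤ 3v} we have

$$\big|E[\text{round payoff}+dV^j(x')]-V^j(x)\big|\le\frac Cn\Big(\Big|\frac{A(h)}{B(h)}-\lambda\Big|+\frac1n\Big).$$

Sum these errors with discounting until τ_{3v}. Since n(1−d) → −log δ > 0, their total is at most ξ/2 for small v and large n. The remainder is O(E d^{τ_{3v}}), which tends to zero by (12). This proves (13).

### Step 4: the stationary start

Let π_n be the law of the stationary start. When everyone follows **k**, a transfer from agent i to agent j has probability proportional to ρ_iβ_j E[1/(1+N)]. Here N counts the volunteers other than i and j, so it has the same law for the reverse transfer. Detailed balance shows that π_n is invariant.

Equivalently, π_n is the law of independent balances with distributions h\*_{t,·}/f_t, conditioned on having the correct total.

Fix x ≤ k. Before conditioning, the event that the total is correct and the tagged agent holds x has probability at least n^{−C}. To see this, round nh\* to integer counts with the correct number of untagged agents of each type. Then correct the total by moving O(1) agents between balances 0 and 1, within a type that has k_t ≥ 1. By Stirling's formula, these counts occur with probability at least n^{−C}.

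Combining this with Hoeffding's inequality gives, for every fixed u > 0 and large n,

$$\pi_n(\text{tagged balance}=x)\ge n^{-C},\qquad \pi_n(I(h)>u)\le e^{-c_un}. \tag{14}$$

### Step 5: conclusion

Part (c) follows from Lemma 6, from (13) applied to the two thresholds concerned, and from (14).

Now suppose the equilibrium is strict. Take Δ from Lemma 6, and choose v so that (13) holds for j = k and ξ = Δ/8.

Suppose the agent is offered a job while I(h) ≤ v. Both possible successor distributions have I ≤ 2v. With continuation values given by V_n^k, the value of accepting minus the value of rejecting is within Δ/4 + O(1/n) of D(x+1) − α. Each departure from S_k at such an offer therefore loses at least Δ/2.

Write U for the tagged agent's expected payoff. Telescoping V_n^k along the play until τ_v gives, for every strategy σ,

$$U(\sigma)-U(S_k)\le-\frac\Delta2\,E_\sigma\sum_{i<\tau_v}d^i\,\mathbf 1\{\text{departure in round }i\}+C\,E_\sigma d^{\tau_v}. \tag{15}$$

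Choose ζ so that ζ-close allocations have I(h) ≤ v/2 for large n. By (12) and (14), the last term of (15) is exponentially small under either kind of start. This proves (a).

For (b), let σ be a pure strategy that depends on the balance and the round number. If it agrees with S_k at all balances x ≤ k in all rounds, it produces the same play. Otherwise, consider the first round in which it differs at some x ≤ k.

At the start of that round the allocation still has law π_n, so we may restart the clock there. By (14) and Step 1, an actual departure occurs in that round, with I(h) ≤ v, with probability at least n^{−C′}. The right side of (15) is then at most

$$-\tfrac\Delta2\,n^{-C'}+Ce^{-cn}.$$

This is negative for all large n, uniformly in σ. Randomized strategies of this kind are mixtures of pure ones, so (b) follows. ∎
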